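\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dlo}{\underline{D}}
\newcommand{\Dhi}{\overline{D}}

\title{Online K-Means Clustering with an Optimal Number of Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how many clusters are needed to compete with the $k$-means objective when every point must receive a permanent cluster identifier on arrival.
Let $W^*$ be the optimal cost with $k$ clusters.
Given a budget $B\ge W^*$, a simple deterministic algorithm uses at most $k+s$ clusters and has cost $O(kB/(s+1))$, for any $0\le s\le k$.
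This trade-off is optimal.
It also holds for metric $k$-median, where the best ratio known with $k$ clusters was $O(k^53^k)$.
With no prior knowledge, $\Theta(k\log 2\gamma)$ clusters are necessary and sufficient for cost $O(W^*)$, where $\gamma$ is the aspect ratio of the data.
In Euclidean space, a further factor of $\log(2k)\,\poly(1/\eps)$ in the number of clusters brings the expected cost down to $(1+\eps)W^*$.
None of these bounds depends on the length of the stream or on the dimension.
\end{abstract}

\section{Introduction}

The $k$-means problem asks for a partition of points $v_1,\dots,v_n$ into clusters $S_1,\dots,S_k$ of minimum cost
\[
\sum_{i}\ \min_{c}\sum_{v\in S_i}\|v-c\|^2 .
\]
We write $W^*$ for this minimum.
In the online model of Liberty, Sriharsha and Sviridenko \cite{LSS}, the points come in adversarial order, and each must be given a cluster identifier before the next is revealed.
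Identifiers never change and clusters are never merged.
The cost $W$ of the algorithm is the cost of the resulting partition.

No algorithm that uses only $k$ clusters and knows nothing about the input has a bounded ratio \cite{LSS}.
Two ways around this have been studied.
The first is to allow more clusters.
The algorithm of \cite{LSS} has expected cost $O(W^*\log n)$ with $O(k\log n\log\gamma n)$ clusters in expectation.
Here $\gamma$ is the ratio of the largest to the smallest nonzero distance in the data.
The second is to tell the algorithm a budget $B\ge W^*$; we call this setting \emph{semi-online}.
For $k$-median, Moseley, Newman and Pruhs \cite{MNP} achieve cost $O(k^53^kB)$ with $k$ clusters, and show that deterministic algorithms must pay $\Omega(kB)$.
These results leave two basic questions.
Must the number of clusters grow with the stream?
And does insisting on $k$ clusters cost a factor exponential in $k$?

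The answer to both is no, and we find the optimal bounds in both settings.
In the semi-online setting, for any integer $0\le s\le k$, Algorithm~\ref{algSemi} uses
\[
\text{at most } k+s \text{ clusters and has cost } O\Big(\frac{k}{s+1}\,B\Big)
\]
(Corollary~\ref{corSemi}).
So $k$ clusters give ratio $O(k)$ against the budget, and $(1+\eps)k$ clusters give ratio $O(1/\eps)$.
Whenever this ratio exceeds a constant it is optimal, even for randomized algorithms on the line that know $W^*$ exactly (Theorem~\ref{thmSemiLower}).

In the \emph{fully online} setting nothing but $k$ is known.
For any $\alpha\ge2$, Algorithm~\ref{algFull} uses
\[
O\Big(k+k\,\frac{\log\gamma}{\log\alpha}\Big)\text{ clusters and has cost }O(\alpha W^*)
\]
(Corollary~\ref{corFull}).
This is optimal for all $k\ge2$, $\alpha$ and $\gamma$ (Theorem~\ref{thmFullLower}).
Both algorithms are deterministic, run in polynomial time, and work for $k$-means and $k$-median in every metric space.

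Finally, for Euclidean $k$-means even the constant factor can be removed.
A randomized fully online algorithm uses
\[
k\log(2k)\log(2\gamma)\,\poly(1/\eps)\text{ clusters and has expected cost at most }(1+\eps)W^*
\]
(Theorem~\ref{thmEps}).
We do not know whether the factor $\log 2k$ is needed.

\subsection{Motivation}

In the applications described in \cite{LSS}, such as grouping news stories or producing features for an online learner, what is published is the identifier.
The center of a cluster is an internal summary, and nothing requires it to stay where the cluster began.
Most known algorithms nevertheless fix each center when it is opened, and their guarantees refer to these fixed centers.
That is a stronger requirement than ours, and it forces the number of clusters to grow forever.
For example, present the unit vectors $e_1,e_2,\dots$ in turn, with $e_j$ repeated $R^j$ times for a large constant $R$.
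A constant approximation needs a center near each $e_j$.
It therefore needs $\Omega(\log n)$ fixed centers, although $\gamma=1$.
Our results show that this growth comes from fixing the centers, and not from assigning points irrevocably.

\subsection{Prior Art}

Bhaskara and Ruwanpathirana \cite{BR} improved the approximation ratio of \cite{LSS} to a constant, still with fixed centers.
The related no-substitution model \cite{Mos,BM} fixes centers online and assigns points at the end.
Other work charges each point to centers chosen before it is seen \cite{CGKR,BIMD}.
In consistent clustering \cite{LV,FLNS,CJWZ} the algorithm maintains $k$ centers and changes them rarely.
A ratio of $1+\eps$ is known there \cite{CJWZ}, but points may change clusters.

For online facility location with fixed facilities the optimal ratio is $\Theta(\log n/\log\log n)$ \cite{Mey,Fot08}.
Fotakis \cite{Fot06} obtained a constant ratio, and a constant approximation for $k$-median with $O(k)$ clusters, when clusters may be merged.
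Theorems~\ref{thmSemiCount} and~\ref{thmSemiCost} give a constant ratio for facility location with uniform opening costs and no merging, if each facility is placed in hindsight.

The closest work is \cite{MNP}.
From it we take the budget model and the idea of steering assignments by well-separated, movable pivots.
Their separation guarantee loses a factor of three with each new cluster, which leads to the factor $3^k$.
We give a rule for moving pivots under which separation does not deteriorate.
Our radii are a variant of those of Mettu and Plaxton \cite{MP} and of the natural weights of \cite{MNP}, and our use of geometric scales is in the spirit of cover trees \cite{BKL}.
Other borrowed ideas are credited where they appear.

\section{Semi-Online $k$-means Algorithm}\label{secSemi}

In this section and the next, the points lie in any metric space.
A cluster $S$ costs $\min_c\sum_{v\in S}d(v,c)^z$ for a fixed $z\ge1$, so $z=2$ is $k$-means and $z=1$ is $k$-median.
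We assume that minima are attained, as they are in finite and in Euclidean spaces.
Hidden constants depend only on $z$, and we have not tried to optimize them.
Several points may share a \emph{location}, and points are counted with multiplicity.
Randomized algorithms face a stream that is fixed in advance.
No algorithm knows $n$, so every guarantee holds for each prefix.

Fix a set $C^*$ of optimal centers.
Let $c^*_t$ be the one nearest to $v_t$ and put $d_t=d(v_t,c_t^*)$, so that $W^*=\sum_t d_t^z$.
We use two elementary facts.
\begin{itemize}
\item[(F1)] Splitting a cluster or deleting points does not increase the cost. The optimal costs of disjoint substreams sum to at most $W^*$.
\item[(F2)] If some locations are pairwise at least $\delta$ apart, a center is closer than $\delta/2$ to at most one of them.
\end{itemize}

The algorithm has a single parameter $f>0$, which acts as a facility cost.
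A \emph{scale} is a number $4^i$ with $i\in\mathbb Z$.
The \emph{radius} $\rho_t$ of $v_t$ is the smallest scale $r$ such that
\[
|\{i\le t: d(v_i,v_t)\le r\}|\ \ge\ f/r^z .
\]
It exists because the left side lies between $1$ and $t$.
Applying the minimality of $\rho_t$ to the last point of a set gives a third fact.
\begin{itemize}
\item[(F3)] Let $r$ be a scale. A set of points with diameter at most $r$, all of which have radius greater than $r$, has fewer than $f/r^z$ elements.
\end{itemize}

Each cluster $i$ has a pivot $p_i$, which is one of its points, and $r_i$ denotes the radius of that point.
When a denser spot appears near a pivot, the pivot moves there and its radius drops.
If several pivots could move, the one with the smallest radius does.

\begin{algorithm}[ht]
\begin{algorithmic}
\STATE {\bf input:} $v_1,v_2,\dots$ and $f$
\FOR{$t=1,2,\dots$}
 \IF{some cluster $i$ has $r_i\le\rho_t$ and $d(v_t,p_i)\le6\rho_t$}
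  \STATE choose any such $i$
 \ELSIF{some cluster $i$ has $r_i>\rho_t$ and $d(v_t,p_i)\le3r_i$}
  \STATE choose such an $i$ with the smallest $r_i$; \ $p_i\gets v_t$; \ $r_i\gets\rho_t$
 \ELSE
  \STATE create a new cluster $i$; \ $p_i\gets v_t$; \ $r_i\gets\rho_t$
 \ENDIF
 \STATE {\bf yield:} $i$
\ENDFOR
\end{algorithmic}
\caption{Semi-online $k$-means algorithm}\label{algSemi}
\end{algorithm}

Let $\pi_t$ be the final pivot of the cluster that contains $v_t$.

\begin{lemma}\label{lemInv}
At all times, any two distinct clusters with $r_i\ge r_j$ satisfy
\[
d(p_i,p_j)>2r_i+4r_j .
\]
Moreover, $d(v_t,\pi_t)\le10\rho_t$ for every $t$.
\end{lemma}
\begin{proof}
We use induction on time.
Suppose a cluster receives the pivot $v_t$ and the radius $\rho=\rho_t$, and let $j$ be another cluster.
If $r_j\le\rho$, then $d(v_t,p_j)>6\rho\ge2\rho+4r_j$, because the first test failed.

Otherwise $r_j\ge4\rho$, and we need $d(v_t,p_j)>2r_j+4\rho$.
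This is immediate if $d(v_t,p_j)>3r_j$.
If not, then $j$ passed the second test.
The chosen cluster therefore had an old pivot $p$ and radius $r$ with $4\rho\le r\le r_j$ and $d(v_t,p)\le3r$.
By induction,
\[
d(v_t,p_j)>(2r_j+4r)-3r\ge2r_j+4\rho .
\]

Right after step $t$, the cluster of $v_t$ has radius at most $\rho_t$ and its pivot is within $6\rho_t$ of $v_t$.
Each later move has length at most three times the current radius and divides that radius by at least four.
The moves add up to at most $3\rho_t(1+\frac14+\frac1{16}+\cdots)=4\rho_t$.
\end{proof}

\begin{theorem}\label{thmSemiCount}
Let $L$ be the number of clusters created by Algorithm~\ref{algSemi}. Then $L\le k$ or
\[
L<k+W^*/f .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lemInv}, the closed balls of radius $2r_i$ around the pivots $p_i$ are disjoint.
At least $L-k$ of them contain no optimal center.
Each of these holds at least $f/r_i^z$ points within $r_i$ of $p_i$.
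Those points are farther than $r_i$ from $C^*$, so they contribute more than $f$ to $W^*$.
\end{proof}

The bound $d(v_t,\pi_t)\le 10\rho_t$ does not control the cost by itself, since $\sum_t\rho_t^z$ can gain $f$ at each of arbitrarily many scales.
We will pay only at places and scales where two centers can be confused.
The next lemma shows that there are few of these.

\begin{lemma}\label{lemFork}
Let $Q$ be a finite set of locations and let $\Lambda\ge2$.
For each scale $r$ there is a partition of $Q$ into \emph{cells} of diameter at most $2r$ with the following property.
Call a cell of scale $r$ a \emph{fork} if it is within distance $\Lambda r$ of another cell of scale $r$.
Then the number of forks, summed over all scales, is $O(|Q|\log\Lambda)$.
\end{lemma}
In particular, if $q,q'\in Q$ and $2r<d(q,q')\le\Lambda r$, then the cell of $q$ at scale $r$ is a fork.
\begin{proof}
Order $Q$ by farthest-first traversal \cite{Gon}.
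Let $\ell(q)$ be the distance from $q$ to its predecessors, with $\ell=\infty$ for the first element.
These values are nonincreasing along the order.
Hence $Q_r=\{q:\ell(q)>r\}$ has pairwise distances greater than $r$, and every element of $Q$ is within $r$ of it.
Form the cells by sending each element to a nearest member of $Q_r$, called the head of the cell.

Let $X_r=Q_r\setminus Q_{4\Lambda r}$.
The head of a fork is within $(\Lambda+2)r\le2\Lambda r$ of another head.
If the first head lies in $Q_{4\Lambda r}$, the second lies in $X_r$.
No element is within $2\Lambda r$ of two members of $Q_{4\Lambda r}$.
So there are at most $2|X_r|$ forks of scale $r$.
Finally, $q\in X_r$ means $r<\ell(q)\le4\Lambda r$, which holds for $O(\log\Lambda)$ scales.
\end{proof}

\begin{theorem}\label{thmSemiCost}
The cost of Algorithm~\ref{algSemi} satisfies
\[
W\le\sum_t d(v_t,\pi_t)^z=O(W^*+kf).
\]
\end{theorem}
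\begin{proof}
Apply Lemma~\ref{lemFork} with $\Lambda=161$ to the set of optimal centers and final pivots.
There are $O(k+L)$ forks.
For a point with $d(v_t,\pi_t)>0$, let $r$ be the scale with
\[
40r<d(v_t,\pi_t)\le160r .
\]
The points with $d_t>r$ contribute at most $160^zW^*$.
If $d_t\le r$, then $39r<d(c_t^*,\pi_t)\le161r$.
So the cell of $c^*_t$ at scale $r$ is a fork, and we charge $v_t$ to it.

The points charged to one fork of scale $r$ form a set of diameter at most $4r$.
By Lemma~\ref{lemInv} they all have $\rho_t>4r$.
By (F3) there are fewer than $f/(4r)^z$ of them, so they contribute at most $40^zf$.
The total is $O(W^*+(k+L)f)$, and $Lf\le kf+W^*$ by Theorem~\ref{thmSemiCount}.
\end{proof}

\begin{corollary}\label{corSemi}
Let $B\ge W^*$ be positive and let $0\le s\le k$ be an integer.
With $f=B/(s+1)$, Algorithm~\ref{algSemi} creates at most $k+s$ clusters and has cost $O(kB/(s+1))$.
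\end{corollary}

Since pivots belong to their clusters, this also holds if each center must be chosen from its own cluster, as in \cite{MNP}.
The matching lower bound below extends their deterministic bound for $s=0$.
It rests on their observation that identifiers must be held in reserve for distant points.

\begin{theorem}\label{thmSemiLower}
Let $k\ge4(s+1)$.
Suppose that a randomized algorithm, given $B$, uses at most $k+s$ clusters and has $\E[W]\le\alpha B$ on every stream on the real line with $W^*=B$.
Then $\alpha=\Omega(k/(s+1))$.
\end{theorem}
\begin{proof}
Any stream with $W^*\le B$ extends to one with $W^*=B$.
To see this, append $k+1$ points at an optimal center and move them apart continuously.
By (F1), the guarantees therefore hold whenever $W^*\le B$.

Let $B=2(s+1)$ and $h=\lfloor k/2\rfloor\ge B$, and let $T$ be large.
Present $T$ copies of each of $2,4,\dots,2h$.
Then play $\lfloor h/B\rfloor$ rounds.
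The first half of a round presents $B$ previously unused odd integers in $[1,2h]$, once each.
The second half presents $T$ more copies of each of them.
The whole stream has at most $k$ locations, so its optimal cost is zero.

Consider a round, and let $\kappa<k$ be the number of locations seen before it.
We claim that after its first half the algorithm has at most $\kappa+s$ clusters, with probability one.
Indeed, the stream could instead continue with $k-\kappa$ points at distance at least $R$ from each other and from the rest.
Its optimal cost would be at most $B$.
An algorithm that already has more than $\kappa+s$ clusters cannot open a cluster for each new point, and so pays at least $(R/2)^z$.
Letting $R\to\infty$ proves the claim.

If some round starts with fewer than $\kappa$ clusters, the cost is at least $T/2^z$ by (F2).
For large $T$ this has probability at most $1/2$.
Otherwise, in the first half of every round, at least $B-s\ge B/2$ new locations join existing clusters.
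By (F2), a cluster with $j$ distinct integer locations costs at least $(j-1)/2^z$.
Hence $\alpha B\ge\frac12\cdot2^{-z}\cdot\frac B2\lfloor h/B\rfloor=\Omega(k)$.
\end{proof}

\section{Fully Online $k$-means Algorithm}\label{secFull}

Without a budget, one can restart a semi-online algorithm whenever the optimal cost grows by a constant factor, as in the doubling scheme of \cite{LSS}.
The number of restarts depends on $n$.
We remove this dependence by reusing the identifier of an old cluster once it has so few points that they can be moved anywhere at negligible cost.
This resembles the reuse of light counters in the Space-Saving algorithm \cite{MAE}.

We give a general reduction, because it is needed again in Section~\ref{secEps}.
Let $N\ge k$ and $\eta>0$.
Let $\A$ be a semi-online algorithm that, given $B\ge W^*$, always creates at most $N$ clusters and has expected cost at most $W^*+\eta B$.
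Fix $\beta\ge2$.

Let $W_t^*$ be the optimal cost of the first $t$ points.
Let $\delta_t$ and $\Delta_t$ be their smallest nonzero distance and their largest distance.
Put $\delta=\delta_n$ and $\Delta=\Delta_n$, so that $\gamma=\Delta/\delta$.
A value $E_t$ with $W_t^*\le E_t=O(W^*_t)$ can be computed deterministically in polynomial time by local search \cite{GT}.
Once more than $k$ locations have appeared, all these quantities are positive, and we round them to integer powers of $\beta$:
\[
B_t=\max_{i\le t}E_i\text{ rounded up},\qquad
\Dlo_t=\delta_t^z\text{ rounded down},\qquad
\Dhi_t=\Delta_t^z\text{ rounded up}.
\]
A \emph{phase} is a maximal time interval on which $B_t$ is constant.
An \emph{epoch} is a maximal interval on which all three values are constant.
Since $\delta_t$ and $\Delta_t$ are monotone and lie in $[\delta,\Delta]$, only $O(1+\log_\beta\gamma)$ epochs are not the first of their phase.
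Put
\[
H_t=\frac{2^zB_t}{\Dlo_t},\qquad \tau_t=\frac{\eta B_t}{3N\,2^z\,\Dhi_t}.
\]
A location is \emph{frequent} at time $t$ if it holds more than $H_t/k$ of the first $t$ points.

The algorithm collects points into \emph{pieces}.
An ordinary piece consists of the points that $\A$ puts in one cluster during one epoch.
A special piece consists of the points that arrive at one location while it stays frequent.
Each piece is given an identifier when it is opened.
An identifier is \emph{idle} if the last piece that received it is closed.

\begin{algorithm}[ht]
\begin{algorithmic}
\STATE {\bf input:} $v_1,v_2,\dots$, $k$, $\beta$ and $\A$
\STATE until the $(k+1)$-th location appears, {\bf yield} one identifier per location (these are not reused)
\FOR{each remaining point $v_t$}
 \STATE {\bf if} a phase begins, start a new copy of $\A$ with budget $B_t$
 \STATE {\bf if} an epoch begins, close all pieces except the special pieces of frequent locations
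 \IF{the location of $v_t$ is frequent}
  \STATE $P\gets$ the open special piece of this location
 \ELSE
  \STATE feed $v_t$ to $\A$; \ $P\gets$ the open ordinary piece of the cluster chosen by $\A$
 \ENDIF
 \IF{$P$ does not exist yet}
  \STATE open $P$
  \STATE {\bf if} this epoch is the first of its phase and an idle identifier has at most $\tau_t$ points, give it to $P$
  \STATE {\bf otherwise} give $P$ a new identifier
 \ENDIF
 \STATE add $v_t$ to $P$ and {\bf yield} the identifier of $P$
\ENDFOR
\end{algorithmic}
\caption{Online $k$-means algorithm}\label{algFull}
\end{algorithm}

\begin{lemma}\label{lemFreq}
At time $t$, at most $2H_t$ points are among the first $H_t/k$ copies of their location.
At most $3N$ pieces are open in the course of any one epoch.
\end{lemma}
\begin{proof}
By (F2), all but at most $k$ locations are at distance at least $\delta_t/2$ from the optimal centers of the first $t$ points.
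These distant locations hold at most $2^zW_t^*/\delta_t^z\le H_t$ points in total.
This proves the first claim, and shows that at most $2k$ locations are frequent.
A frequent location remains frequent until the epoch ends.
So an epoch sees at most $2k$ special pieces and at most $N$ ordinary ones.
\end{proof}

\begin{theorem}\label{thmFullCount}
The number of clusters created by Algorithm~\ref{algFull} is always
\[
O\big(N+N\log_\beta(\gamma+\gamma/\eta)\big).
\]
\end{theorem}
\begin{proof}
The initial stage, and the epochs that are not first in their phase, create $O(N+N\log_\beta\gamma)$ identifiers.
Let $t$ be the last time at which any other identifier is created.
At most $3N$ pieces are then open, so it suffices to count the identifiers that are idle at time $t$.
Since none was reused, each has more than $\tau_t$ points, where
\[
\tau_t\ge\frac{\eta B_t}{3N\,2^z\beta\Delta^z}.
\]

Group these identifiers by the time $u\le t$ at which their last piece was closed.
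An epoch begins at time $u$, and each group has at most $3N$ members.
There are $O(1+\log_\beta\gamma)$ groups for which no phase begins at $u$.
Each remaining group has $B_u=B_t/\beta^j$ for its own integer $j\ge0$.

We count the points of such a group.
A point in an ordinary piece arrived at a location that was not frequent, and $H$ is nondecreasing.
The location of a special piece closed at time $u$ is not frequent at time $u$.
So every point in a piece closed at time $u$ is among the first $H_u/k$ copies of its location.
By Lemma~\ref{lemFreq}, these pieces hold at most $2H_u\le2^{z+1}\beta B_u/\delta^z$ points.
Before its last piece was opened, each identifier had at most $\max_{i\le u}\tau_i\le\eta B_u/(3N\delta^z)$ points.
The group thus has $O((\beta+\eta)B_u/\delta^z)$ points.
Dividing by $\tau_t$, its number of members is
\[
O(N)\cdot\min\big\{1,\ (1+1/\eta)\,\gamma^z\beta^{2-j}\big\}.
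\]
Summing over $j\ge0$ gives the bound.
\end{proof}

\begin{theorem}\label{thmFullCost}
The cost of Algorithm~\ref{algFull} satisfies
\[
\E[W]\le(1+O(\eta\beta))\,W^*.
\]
\end{theorem}
\begin{proof}
The clusters of the initial stage cost nothing.
Any other cluster consists of its last piece $P$, opened at some time $t$, and possibly some older points.
If there are older points, there are at most $\tau_t$ of them, and $t$ lies in the first epoch of a phase.
Every location in the cluster has appeared by the end of that epoch, so the cluster has diameter at most $D=\Dhi_t^{1/z}$.
An optimal center for $P$ is within $D$ of some point of $P$, since otherwise any point of $P$ would be a better center.
It is therefore within $2D$ of the older points.
These points add at most $\tau_t(2D)^z=\eta B_t/(3N)$ to the cost of $P$.
By Lemma~\ref{lemFreq}, such additions total at most $\eta B$ for a phase with budget $B$.

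Special pieces cost nothing, and ordinary pieces refine the clusters of $\A$.
The substream fed to $\A$ in a phase does not depend on any random choice, and its optimal cost is within the budget.
By (F1), $\E[W]\le W^*+2\eta\sum B$, where the sum is over the phases.
The budgets are distinct powers of $\beta$, so they sum to at most $2B_n=O(\beta W^*)$.
\end{proof}

Corollary~\ref{corSemi} with $s=k$ provides an algorithm $\A$ with $N=2k$ and $\eta$ a constant.
Taking $\beta=\alpha$ gives the following.

\begin{corollary}\label{corFull}
For every $\alpha\ge2$, a deterministic fully online algorithm has cost $O(\alpha W^*)$ and creates $O(k+k\log\gamma/\log\alpha)$ clusters.
\end{corollary}

This algorithm stores the distinct locations and their multiplicities.
When memory matters, one can first replace each point by the center it receives from an algorithm that opens fixed centers at input points.
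If that algorithm has cost $W'$, the triangle inequality shows that the combination has cost $O(\alpha(W^*+W'))$.
The aspect ratio does not increase, and only the fixed centers are stored.
For example, given $n$ and a lower bound $w^*\le W^*/2$, the first algorithm of \cite{LSS} has $\E[W']=O(W^*)$ and opens $O(k\log n\log(W^*/w^*))$ centers in expectation.

The lower bound iterates the example of \cite{LSS}, much as \cite{LV} do for center changes.

\begin{theorem}\label{thmFullLower}
Let $k\ge2$, $\alpha\ge2$ and $\gamma\ge1$.
A randomized fully online algorithm with $\E[W]\le\alpha W^*$ on all streams in $\mathbb R^k$ creates $\Omega(k+k\log\gamma/\log\alpha)$ clusters in expectation on some stream of aspect ratio at most $\gamma$.
\end{theorem}
\begin{proof}
The stream $e_1,\dots,e_k$ has $W^*=0$ and forces $k$ clusters.
For the second term, let $R=16\alpha$ and $J=\lfloor\log_R\gamma\rfloor$.
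Present the origin, and then in stage $j=1,\dots,J$ present $R^je_1,\dots,R^je_{k-1}$.
The aspect ratio is at most $R^J$.
After stage $j$, centers at the origin and at the newest points show that the optimal cost is at most $2(k-1)R^{(j-1)z}$.

Each point of stage $j$ is at least $R^j/2$ from all other points so far.
If $m_j$ of them join existing clusters, then by (F2) the cost is at least $m_j(R^j/4)^z$.
So $\E[m_j]\le2\alpha(k-1)(4/R)^z\le(k-1)/2$.
Every stage thus creates at least $(k-1)/2$ clusters in expectation.
\end{proof}

\section{A $(1+\eps)$-Competitive $k$-means Algorithm}\label{secEps}

From now on $z=2$ and the points lie in a Euclidean space of any dimension.
Let $0<\eps\le1/2$, and suppose a budget $B\ge W^*$ is given.
We separate the points into two kinds.
On the first kind, Algorithm~\ref{algSemi} is already almost lossless.
The second kind can be served by a few fixed centers, which we then refine.

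\subsection{Calm and crowded points}

Run Algorithm~\ref{algSemi} on the whole stream with $f=\eps^5B/k$.
It creates $O(k/\eps^5)$ clusters.
Let $\Gamma=540/\eps^2$.
Call $v_t$ \emph{crowded} if at least $32f/\rho_t^2$ indices $i\le t$ satisfy $\rho_i=\rho_t$ and $\|v_i-v_t\|\le\Gamma\rho_t$.
Otherwise call it \emph{calm}.

\begin{lemma}\label{lemCalm}
The clusters of Algorithm~\ref{algSemi}, restricted to the calm points, cost at most $\sum_{t\text{ calm}}d_t^2+O(\eps B)$.
\end{lemma}
\begin{proof}
Serve each cluster by the optimal center nearest to its final pivot, and let $c'_t$ be the center that serves $v_t$.
By Lemma~\ref{lemInv},
\[
\|v_t-c_t'\|\le\|v_t-\pi_t\|+\|\pi_t-c_t^*\|\le d_t+20\rho_t .
\]
Call a calm point bad if $\|v_t-c'_t\|>(1+\eps)d_t$.
The other calm points cost at most $\sum_{t\text{ calm}}d_t^2+3\eps B$.

For a bad point let $R=\|c_t^*-c_t'\|$.
Then $R>\eps d_t$ and $d_t<20\rho_t/\eps$, so $R\le2d_t+20\rho_t<60\rho_t/\eps$.
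Let $r$ be the scale with $2r<R\le8r$.
It follows that
\[
d_t<8r/\eps\qquad\text{and}\qquad\rho_t>\eps r/30 .
\]
Apply Lemma~\ref{lemFork} to $C^*$ with $\Lambda=8$.
The cell of $c_t^*$ at scale $r$ is a fork, and we charge $v_t$ to it.

The points charged to this fork have diameter at most $18r/\eps$, which is less than $\Gamma\rho$ for every $\rho>\eps r/30$.
Fewer than $32f/\rho^2$ of them have radius $\rho$, since otherwise the last such point would be crowded.
Summing over scales $\rho>\eps r/30$, the fork is charged by $O(f/(\eps r)^2)$ points.
Each costs at most $(d_t+R)^2\le(16r/\eps)^2$.
There are $O(k)$ forks, so the bad points cost $O(kf/\eps^4)=O(\eps B)$.
\end{proof}

We give each crowded point $v_t$ an \emph{anchor} $a_t$ on arrival.
If an existing anchor has radius $\rho_t$ and is within $2\Gamma\rho_t$ of $v_t$, we use it.
Otherwise $v_t$ becomes an anchor and $a_t=v_t$.

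\begin{lemma}\label{lemCrowded}
There are $O(k/\eps^5)$ anchors, and $\sum_{t\text{ crowded}}\|v_t-a_t\|^2=O(B/\eps^4)$.
\end{lemma}
\begin{proof}
Give every point $v_t$ of the stream the mass $\rho_t^2$.
Apply Lemma~\ref{lemFork} to $C^*$ with $\Lambda=65\Gamma$.
If $d_t\le\rho_t/16$, attach $v_t$ to the cell of $c_t^*$ at scale $\rho_t/16$.
The points attached to one cell have a common radius $\rho$ and diameter at most $\rho/4$.
By (F3) their mass is less than $16f$.
Call a point \emph{isolated} if it is attached to a cell that is not a fork.
The total mass $Z$ of the points that are not isolated satisfies
\[
Z\le256\,W^*+16f\cdot O(k\log\Gamma)=O(B).
\]

Consider an anchor of radius $\rho$, and the isolated points of radius $\rho$ within $2\Gamma\rho$ of it.
Their optimal centers are pairwise within $4\Gamma\rho+\rho/8\le65\Gamma\rho/16$.
So they are all attached to the same cell, and their mass is less than $16f$.

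Since the anchor is crowded, the points of radius $\rho$ within $\Gamma\rho$ of it have mass at least $32f$.
At least $16f$ of this mass is not isolated.
These sets of points are disjoint for different anchors, because anchors of equal radius $\rho$ are more than $2\Gamma\rho$ apart.
So there are at most $Z/(16f)=O(k/\eps^5)$ anchors.
The isolated crowded points have mass at most $16f$ per anchor, so all crowded points together have mass at most $2Z$.
Finally, $\|v_t-a_t\|^2\le4\Gamma^2\rho_t^2$.
\end{proof}

\subsection{Refining the anchors}

In this subsection $t$ ranges over the crowded points.
Write $u_t=\|v_t-a_t\|^2$.
Lemma~\ref{lemCrowded} gives known bounds $m=O(k/\eps^5)$ on the number of anchors and $U=O(B/\eps^4)$ on $\sum_tu_t$.
We take $m\ge k$ and set
\[
\theta=\eps^5,\qquad \mu=\theta/50,\qquad J=\lceil900/\theta^2\rceil,\qquad g=\frac{\theta^7U}{m\ln 2m}.
\]

Algorithm~\ref{algRefine} samples some of the points.
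A \emph{candidate} is specified by an anchor $c$ and a sequence of at most $J$ samples.
Its position is obtained by applying $c\gets c+\mu(x-c)$ for each sample $x$ of the sequence in turn.
Building centers from a few samples goes back to work such as \cite{BHI}.
To choose among the candidates we use multiplicative weights and random thresholds, as in online covering \cite{AAABN}.
The $i$-th candidate to appear receives the weight $y_c=1/i^2$ and an independent uniform threshold in $[0,1]$.
It is opened as a center as soon as its weight reaches its threshold.

\begin{algorithm}[ht]
\begin{algorithmic}
\FOR{each crowded point $v_t$}
 \STATE {\bf if} $a_t$ is new, open it as a center and add the new candidates
 \STATE sample $v_t$ with probability $\min(u_t/g,1)$
 \IF{$v_t$ is sampled}
  \STATE open $v_t$ as a center, add the new candidates, and {\bf yield} $v_t$
 \ELSE
  \STATE {\bf yield} the open center nearest to $v_t$
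  \STATE $P_t\gets$ the least $p\in[0,u_t]$ with $\sum_{c:\|v_t-c\|^2\le p}y_c\ge\ln(1/\theta)$, or $u_t$ if there is none
  \STATE $y_c\gets y_c\cdot\exp\big((P_t-\|v_t-c\|^2)^+/g\big)$ for every candidate $c$
 \ENDIF
\ENDFOR
\end{algorithmic}
\caption{Refinement for the crowded points}\label{algRefine}
\end{algorithm}

\begin{lemma}\label{lemRefine}
Algorithm~\ref{algRefine} opens $m\log(2m)\,\poly(1/\theta)$ centers in expectation.
The expected sum of squared distances from the points to the centers they receive is at most $\sum_td_t^2+O(\theta U)$.
\end{lemma}
\begin{proof}
\emph{The number of centers.}
The number $S$ of samples has $\E[S]\le U/g$.
An unsampled point has $P_t\le u_t<g$.
The weights it increases belong to candidates with $\|v_t-c\|^2<P_t$, and these weights sum to less than $\ln(1/\theta)$.
Each is multiplied by at most $e^{u_t/g}\le1+2u_t/g$.
So the total weight never exceeds
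\[
Y=2+2\ln(1/\theta)\,U/g .
\]
The weights do not depend on the thresholds.
Hence at most $m+U/g+Y$ centers are opened in expectation.

\emph{Reduction to the values $P_t$.}
Condition on the sampling, and let $v_t$ be unsampled.
It never pays more than $u_t$, as its anchor is open.
If $P_t<u_t$, it pays more than $P_t$ with probability at most $\prod e^{-y_c}\le\theta$, where the product is over the candidates with $\|v_t-c\|^2\le P_t$.
Its expected payment is thus at most $P_t+\theta u_t$.
Sampled points pay nothing, and we set $P_t=0$ for them.
It remains to show that $\E[\sum_tP_t]\le\sum_td_t^2+O(\theta U)$.

There are $M\le m(S+1)^J$ candidates.
Each weight starts at $1/M^2$ or more and ends at $Y$ or less.
So for every candidate $c$, summing over the points processed after $c$ was added,
\begin{equation}\label{eqRegret}
\sum_t\big(P_t-\|v_t-c\|^2\big)^+\le g\ln(M^2Y).
\end{equation}
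By Jensen's inequality,
\begin{equation}\label{eqLog}
\E[\ln(M^2Y)]\le2\ln m+2J\ln(1+U/g)+\ln Y=O(\theta^{-3}\ln2m).
\end{equation}

\emph{Grouping the points.}
If $d_t^2\ge(1-\theta)u_t$, then $P_t\le d_t^2+\theta u_t$, which suffices.
For any other point, let $r$ be the scale with $\theta\sqrt{u_t}/16<r\le\theta\sqrt{u_t}/4$.
Since $d_t<(1-\theta/2)\sqrt{u_t}$,
\[
2r<\sqrt{u_t}-d_t\le\|a_t-c_t^*\|\le2\sqrt{u_t}<32r/\theta .
\]
Apply Lemma~\ref{lemFork} with $\Lambda=32/\theta$ to the set of optimal centers and anchors.
The cell of $c_t^*$ at scale $r$ is a fork.
Grouping the points by this fork gives $G=O(m\log(1/\theta))$ groups, which do not depend on any random choice.

Fix a group of scale $r$ and an element $w$ of its cell, and put $\sigma=16r/\theta$.
Every point of the group has $\sigma/4\le\sqrt{u_t}<\sigma$ and $\|v_t-w\|\le d_t+2r\le d_t+\theta\sqrt{u_t}/2$.
Therefore
\begin{equation}\label{eqW}
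\|v_t-w\|^2\le d_t^2+2\theta u_t,\qquad\|v_t-w\|\le2\sigma,\qquad\|a_t-w\|\le3\sigma .
\end{equation}

\emph{A few candidates serve each group.}
We use a perceptron-style argument.
Go through the group in order of arrival while maintaining a vector $c$, initially the anchor of the first point.
Call $v_t$ a \emph{mistake} if $\|v_t-c\|^2>\|v_t-w\|^2+\theta\sigma^2$.
When a mistake is sampled, replace $c$ by $c'=c+\mu(v_t-c)$.
As long as $\|c-w\|\le3\sigma$ we have $\|v_t-c\|\le5\sigma$, and so
\begin{align*}
\|c'-w\|^2&=(1-\mu)\|c-w\|^2+\mu\|v_t-w\|^2-\mu(1-\mu)\|v_t-c\|^2\\
&\le\|c-w\|^2-\mu\theta\sigma^2+25\mu^2\sigma^2\\
&=\|c-w\|^2-\theta^2\sigma^2/100 .
\end{align*}
Thus $\|c-w\|\le3\sigma$ holds throughout, and at most $J$ mistakes are sampled.
In particular, $c$ is always a candidate that has already been added, and it takes at most $J+1$ values.

Whether $v_t$ is a mistake is decided before its own coin is tossed.
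Its sampling probability $q$ satisfies $u_t(1-q)\le gq$.
So the expected sum of $P_t$ over the mistakes of the group is at most $g$ times the expected number of sampled mistakes, and hence at most $gJ$.
If $v_t$ is not a mistake, then \eqref{eqW} and $\sigma^2\le16u_t$ give $\|v_t-c\|^2\le d_t^2+18\theta u_t$.
By \eqref{eqRegret}, the sum of $P_t-\|v_t-c\|^2$ over these points is at most $(J+1)g\ln(M^2Y)$.

We sum over the groups, using \eqref{eqLog} and $G(J+1)=O(m/\theta^3)$:
\[
\E\Big[\sum_tP_t\Big]\le\sum_td_t^2+18\theta U+O\big(g\,m\,\theta^{-6}\ln2m\big)=\sum_td_t^2+O(\theta U).\qedhere
\]
\end{proof}

\subsection{Online clustering cost}

\begin{theorem}\label{thmEps}
For Euclidean $k$-means and every $0<\eps\le1/2$ there are randomized algorithms with the following guarantees.
Both run in polynomial time for fixed $\eps$.
\begin{enumerate}
\item Given $B\ge W^*$, the first always creates at most $k\log(2k)\,\poly(1/\eps)$ clusters and has $\E[W]\le W^*+\eps B$.
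\item The second is fully online. It always creates at most $k\log(2k)\log(2\gamma)\,\poly(1/\eps)$ clusters and has $\E[W]\le(1+\eps)W^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Give the calm points their identifiers from Algorithm~\ref{algSemi}.
Give the crowded points separate identifiers, one for each center of Algorithm~\ref{algRefine}.
Since $\theta U=O(\eps B)$, Lemmas~\ref{lemCalm} and~\ref{lemRefine} bound the expected cost by $W^*+O(\eps B)$.

To make the number of clusters certain, stop Algorithm~\ref{algRefine} if it is about to open more than $(m+U/g+Y)/\eps$ centers.
Cluster the remaining crowded points as Algorithm~\ref{algSemi} does, using a second set of identifiers.
By Markov's inequality this happens with probability at most $\eps$.
By Theorem~\ref{thmSemiCost} and (F1) it then adds $O(B)$ to the cost.
The cutoff also bounds the number of samples, so there are at most $(k/\eps)^{\poly(1/\eps)}$ candidates.
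Dividing $\eps$ by a constant proves the first part.

For the second part, use this algorithm as $\A$ in Theorems~\ref{thmFullCount} and~\ref{thmFullCost}, with $\beta=2$ and $\eta$ a small constant multiple of $\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAABN}
N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor.
A general approach to online network optimization problems.
{\em ACM Trans. Algorithms}, 2(4), 2006.

\bibitem{BHI}
M.~B\u{a}doiu, S.~Har-Peled, and P.~Indyk.
Approximate clustering via core-sets.
In {\em STOC}, 2002.

\bibitem{BKL}
A.~Beygelzimer, S.~Kakade, and J.~Langford.
Cover trees for nearest neighbor.
In {\em ICML}, 2006.

\bibitem{BR}
A.~Bhaskara and A.~K. Ruwanpathirana.
Robust algorithms for online $k$-means clustering.
In {\em ALT}, PMLR 117:148--173, 2020.

\bibitem{BIMD}
R.~Bhattacharjee, J.~Imola, M.~Moshkovitz, and S.~Dasgupta.
Online $k$-means clustering on arbitrary data streams.
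In {\em ALT}, PMLR 201:204--236, 2023.

\bibitem{BM}
R.~Bhattacharjee and M.~Moshkovitz.
No-substitution $k$-means clustering with adversarial order.
In {\em ALT}, 2021.

\bibitem{CJWZ}
T-H.~H. Chan, S.~H.-C. Jiang, T.~Wu, and M.~Zhao.
Online clustering with nearly optimal consistency.
In {\em ICLR}, 2025.

\bibitem{CGKR}
V.~Cohen-Addad, B.~Guedj, V.~Kanade, and G.~Rom.
Online $k$-means clustering.
In {\em AISTATS}, 2021.

\bibitem{FLNS}
H.~Fichtenberger, S.~Lattanzi, A.~Norouzi-Fard, and O.~Svensson.
Consistent $k$-clustering for general metrics.
In {\em SODA}, 2021.

\bibitem{Fot06}
D.~Fotakis.
Incremental algorithms for facility location and $k$-median.
{\em Theor. Comput. Sci.}, 361, 2006.

\bibitem{Fot08}
D.~Fotakis.
On the competitive ratio for online facility location.
{\em Algorithmica}, 50(1):1--57, 2008.

\bibitem{Gon}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
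{\em Theor. Comput. Sci.}, 38:293--306, 1985.

\bibitem{GT}
A.~Gupta and K.~Tangwongsan.
Simpler analyses of local search algorithms for facility location.
arXiv:0809.2554, 2008.

\bibitem{LV}
S.~Lattanzi and S.~Vassilvitskii.
Consistent $k$-clustering.
In {\em ICML}, 2017.

\bibitem{LSS}
E.~Liberty, R.~Sriharsha, and M.~Sviridenko.
An algorithm for online $k$-means clustering.
In {\em ALENEX}, 2016. arXiv:1412.5721.

\bibitem{MP}
R.~R. Mettu and C.~G. Plaxton.
The online median problem.
{\em SIAM J. Comput.}, 32(3):816--832, 2003.

\bibitem{MAE}
A.~Metwally, D.~Agrawal, and A.~El~Abbadi.
Efficient computation of frequent and top-$k$ elements in data streams.
In {\em ICDT}, 2005.

\bibitem{Mey}
A.~Meyerson.
Online facility location.
In {\em FOCS}, pages 426--431, 2001.

\bibitem{MNP}
B.~Moseley, H.~Newman, and K.~Pruhs.
Online $k$-median with consistent clusters.
In {\em APPROX/RANDOM}, LIPIcs 317, pages 20:1--20:22, 2024. arXiv:2303.15379.

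\bibitem{Mos}
M.~Moshkovitz.
Unexpected effects of online no-substitution $k$-means clustering.
In {\em ALT}, 2021.

\end{thebibliography}

\end{document}
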